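# A short proof of Laurent's theorem on Diophantine exponents in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract –** A point $\Theta=(\alpha,\beta)$ of the plane, with $1,\alpha,\beta$ linearly independent over $\mathbf Q$, has two ordinary and two uniform exponents of approximation. Laurent determined all the values that these four exponents can take together. We give a short proof of his theorem, including Jarník's identity, the boundary cases and the infinite exponents. The only result used without proof is Minkowski's convex body theorem. Points with prescribed exponents are obtained from a subtractive recurrence with explicit coefficients, whose analysis needs only positivity and the triangle inequality.

## 1. Introduction and results.

Let $\Theta=(\alpha,\beta)\in\mathbf R^2$. For a triple $X=(x,y,z)$, write $\|X\|=\max(|x|,|y|,|z|)$, and consider the two systems of inequalities

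$$\|X\|\le H,\qquad |x\alpha+y\beta+z|\le H^{-\omega},\tag{1}$$

$$\|X\|\le H,\qquad \max(|z\alpha-x|,|z\beta-y|)\le H^{-\omega}.\tag{2}$$

The *ordinary* exponent $\omega(\Theta)$ is the supremum of those $\omega$ for which (1) is soluble in $\mathbf Z^3\setminus\{0\}$ for infinitely many integers $H\ge1$. Requiring solubility for all large $H$ gives the *uniform* exponent $\hat\omega(\Theta)$. The system (2) defines $\omega({}^t\Theta)$ and $\hat\omega({}^t\Theta)$ in the same way. The *spectrum* is the set of all quadruples

$$\Omega(\Theta)=\big(\omega(\Theta),\ \omega({}^t\Theta),\ \hat\omega(\Theta),\ \hat\omega({}^t\Theta)\big)$$

with $1,\alpha,\beta$ linearly independent over $\mathbf Q$.

Khintchine [5] compared the two ordinary exponents, and Jarník [4] found that each uniform exponent determines the other. The complete description is due to Laurent [6].

**Theorem** (Laurent). *A quadruple $(v,v',w,w')$ of elements of $(0,+\infty]$ lies in the spectrum if and only if*

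$$w\ge2,\qquad w'=\frac{w-1}{w},\qquad \frac{v(w-1)}{v+w}\le v'\le\frac{v-w+1}{w}.$$

*For $w<v=+\infty$, the last condition means $w-1\le v'\le+\infty$. For $w=+\infty$, the conditions mean $v=v'=+\infty$ and $w'=1$.*

The difficult part is the construction of $\Theta$. Laurent builds interlocking families of rational points and lines, estimates their mutual distances, and excludes all competing approximations by a case analysis. He quotes from Jarník both the identity $w'=1-1/w$ and the examples on two edges of the spectrum, and he sketches the changes needed for infinite exponents.

A second route is the parametric geometry of numbers of Schmidt and Summerer [12, 13], which recovers the necessary conditions. Roy [8] proved that their piecewise linear models for the successive minima are realized, up to a bounded error, by actual points. This reduces the description of spectra to combinatorics; see [11] for the present dimension and [2] for systems of linear forms. The arithmetic difficulty then lies in Roy's theorem. Its proof, of which [9] presents a special case, constructs bases of the integer lattice containing almost orthogonal tuples, controls their norms and angles, and estimates the convergence of their normal vectors.

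We keep Roy's plan of following a model by bases that change one vector at a time, and simplify the construction. Exponents are insensitive to the loss of a constant factor at each change of basis, provided the changes are not too frequent. We can therefore use the plain subtraction

$$X_i\longmapsto X_i-mX_j,$$

with a positive integer $m$ read directly from the model. This is the step of Brun's continued fraction algorithm [1]. The triangle inequality bounds the vectors from above. The positive cones dual to the bases are nested, which gives both the point $\Theta$ and upper bounds for the linear form. All lower bounds then follow by duality. No angle, distance or rate of convergence is estimated, and one choice of parameters covers the whole spectrum. The resulting Lemma 4 is less precise than Roy's theorem. Our contribution is its proof, which we have not seen elsewhere.

Section 2 proves the necessary conditions. Section 3 parametrizes them, Section 4 constructs the bases, and Section 5 chooses the model.

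## 2. The transference relations.

Let $\theta\in\mathbf R^3$ be a unit vector for the Euclidean norm $|\cdot|$, and let $\wedge$ denote the vector product. For every real $t$, positive or negative, put

$$N_t(X)=\max\big(|X\wedge\theta|,\ e^t|X\cdot\theta|\big),\qquad f(t)=\min_{X\in\mathbf Z^3\setminus\{0\}}\log N_t(X).$$

This is a version of the first minimum studied in [12]. As in [3], a single family of cylinders serves for both (1) and (2).

Let $A_t$ be the linear map that multiplies $\theta$ by $e^t$ and fixes $\theta^\perp$ pointwise. Then $N_t(X)\le|A_tX|\le\sqrt2\,N_t(X)$. Since $A_t$ is symmetric with determinant $e^t$, we have $A_tX\cdot A_{-t}Y=X\cdot Y$ and $A_tX\wedge A_tY=e^tA_{-t}(X\wedge Y)$. Hence

$$|X\cdot Y|\le2N_t(X)N_{-t}(Y),\qquad N_{-t}(X\wedge Y)\le2e^{-t}N_t(X)N_t(Y).\tag{3}$$

For the rest of this section, let $\theta$ be proportional to $(\alpha,\beta,1)$, with $1,\alpha,\beta$ linearly independent over $\mathbf Q$, and write $\Omega(\Theta)=(v,v',w,w')$. For $t\ge0$, comparison of norms gives

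$$\begin{aligned}
F(t)&:=\min_X\log\max\big(\|X\|,\ e^t|x\alpha+y\beta+z|\big)=f(t)+O(1),\\
G(t)&:=\min_X\log\max\big(\|X\|,\ e^t|z\alpha-x|,\ e^t|z\beta-y|\big)=t+f(-t)+O(1),
\end{aligned}$$

where $X$ again runs over $\mathbf Z^3\setminus\{0\}$. The system (1) is soluble exactly when $F(t)\le t/(1+\omega)$ at $t=(1+\omega)\log H$, and likewise for (2) and $G$. As $F$ and $G$ are nondecreasing, the restriction to integers $H$ is immaterial. Therefore

$$\begin{aligned}
\liminf_{t\to+\infty}\frac{f(t)}t&=\frac1{1+v},&\qquad \limsup_{t\to+\infty}\frac{f(t)}t&=\frac1{1+w},\\
\limsup_{t\to-\infty}\frac{f(t)}t&=\frac{v'}{1+v'},&\qquad \liminf_{t\to-\infty}\frac{f(t)}t&=\frac{w'}{1+w'}.
\end{aligned}\tag{4}$$

Here and below, such expressions are extended to infinite exponents by continuity.

We need two inequalities linking the two ends of the real line. The first is Mahler's transference argument [7].

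**Lemma 1.** *For every real $t$, we have $2f(t)\le t+f(-t)+\log3$.*

*Proof.* Let $Y$ attain $f(-t)$, and put $U=A_{-t}Y$ and $R^2=2e^t|U|$. The points $V$ with $|V\cdot U|<1$ and at distance less than $R$ from the line $\mathbf RU$ form a cylinder of volume $4\pi e^t>8e^t$. By Minkowski's theorem, it contains a point $V=A_tX$ with $X\in\mathbf Z^3\setminus\{0\}$. The number $V\cdot U=X\cdot Y$ is an integer, so it vanishes, and $|V|<R$. Thus $N_t(X)^2<R^2\le3e^tN_{-t}(Y)$. ∎

Applying Lemma 1 at $t$ and at $-t$ gives $f(t)\le t/3+\log3$. By (4), we have $w\ge2$ and $w'\ge1/2$. Linear independence makes $F$ and $G$ tend to infinity, so $f(t)\to+\infty$ as $t\to+\infty$, and $f(t)-t\to+\infty$ as $t\to-\infty$. In particular,

$$0<f(t)/t<1\quad\text{for large }|t|.\tag{5}$$

Each function $t\mapsto\log N_t(X)$ is first constant and then has slope $1$. On a bounded interval, only finitely many $X$ attain the minimum. So $f$ is continuous and piecewise linear, with slopes $0$ and $1$. By the estimates just obtained, the slope changes infinitely often in both directions. The real line is thus divided into *steps* $[\tau,\tau']$, each containing an interior point $s$ such that $f$ has slope $1$ on $[\tau,s]$ and is constant on $[s,\tau']$.

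The second inequality comes from the vector product of two consecutive best approximations, as in [6, §2].

**Lemma 2.** *On every step, we have $f(-\tau)\le2f(s)-s+\log2$.*

*Proof.* Let $X$ attain $f$ just to the right of $\tau$, and let $Y$ attain $f$ just to the right of $s$. On $[\tau,s]$, the function $\log N_t(X)$ has slope $1$, whereas $\log N_t(Y)$ is constant and equal to $f(s)$. So $X$ and $Y$ are not proportional, and (3) gives

$$f(-\tau)\le\log N_{-\tau}(X\wedge Y)\le f(\tau)-\tau+f(s)+\log2.$$

Finally, $f(\tau)-\tau=f(s)-s$. ∎

For steps near $-\infty$, the number $f(-\tau)$ is large and positive, so that $f(s)/s<1/2$. Hence $w'\le1$.

Now choose one end of the real line and a real number $\kappa$, with $1<\kappa<w$ if the end is $+\infty$, and $\kappa>1/w'$ if it is $-\infty$. In both cases $\kappa>1$, and by (4) all steps near the chosen end satisfy

$$(1+\kappa)f(s)\le s.\tag{6}$$

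Define $\kappa^*$ by $1/\kappa+1/\kappa^*=1$.

*The uniform exponents.* Let $t$ belong to such a step. Then $f(-t)\le f(-\tau)$ and $f(t)\le f(s)$. Using Lemma 2 with (6), and then Lemma 1 at $-t$, we find

$$f(-t)\le(1-\kappa)f(t)+\log2\le(1-\kappa)\big(t+2f(-t)\big)+O(1).$$

This says that $(1+\kappa^*)f(-t)\le-t+O(1)$ for all $t$ near the chosen end. By (4), the end $+\infty$ gives $w'\ge1-1/\kappa$, and the end $-\infty$ gives $1/w\le1-1/\kappa$. Letting $\kappa$ tend to $w$ and to $1/w'$ respectively, we obtain Jarník's identity $w'=1-1/w$.

*The ordinary exponents.* Write (6) as $f(s)\le(s-f(s))/\kappa$. Since $s-f(s)=\tau-f(\tau)$, Lemma 2 gives

$$f(-\tau)\le(1-1/\kappa)\big(f(\tau)-\tau\big)+\log2.$$

By (5), the points $\tau$ are the local minima of $f(t)/t$ near $+\infty$ and its local maxima near $-\infty$. The two limits in (4) involving $v$ and $v'$ may therefore be taken along these points. Divide the last inequality by $-\tau$, pass to the limit at each end, and let $\kappa$ tend to $w$ or $1/w'$ as before. We get

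$$\frac{v'}{1+v'}\ge\Big(1-\frac1w\Big)\frac v{1+v},\qquad \frac1{1+v}\le\frac{1-w'}{1+v'}=\frac1{w(1+v')}.$$

For finite $v$, these rearrange to the two bounds for $v'$ in the theorem. For $v=+\infty$, the first reads $v'\ge w-1$. For $w=+\infty$, the second forces $v=+\infty$, and the first then forces $v'=+\infty$. The conditions of the theorem are thus necessary.

## 3. Parameters for the inverse problem.

The converse follows from the next statement, proved in Sections 4 and 5.

**Proposition.** *Let $\lambda,\mu,\rho\in[1,+\infty]$ satisfy $\rho\le\lambda$ and $\rho\le\mu$. Then the spectrum contains the quadruple*

$$\Big(\lambda(1+\mu),\ \ \frac{\mu}{1+1/\lambda},\ \ 1+\rho,\ \ \frac1{1+1/\rho}\Big).$$

Indeed, let $(v,v',w,w')$ satisfy the conditions of the theorem, and put $\rho=w-1$. If $v=+\infty$, take $\lambda=+\infty$ and $\mu=v'$. Otherwise $v'<v$, and we take

$$\lambda=\frac{v-v'}{1+v'},\qquad \mu=\frac{v'(1+v)}{v-v'}.$$

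The upper bound for $v'$ is then equivalent to $\rho\le\lambda$, and the lower bound to $\rho\le\mu$. In both cases the proposition applies and yields $(v,v',w,w')$.

## 4. Constructing bases by subtraction.

We first show that upper bounds for one basis determine both $f(t)$ and $f(-t)$. This principle is well known; compare [9, §4]. Here $\theta$ is any unit vector.

**Lemma 3.** *Let $p_1\le p_2\le p_3$ be real numbers with sum $t$, and let $E\ge0$. Suppose that a basis $X_1,X_2,X_3$ of $\mathbf Z^3$ satisfies $\log N_t(X_j)\le p_j+E$ for each $j$. Then $|f(t)-p_1|$ and $|f(-t)+p_3|$ are at most $2E+\log4$.*

*Proof.* Let $Y_j$ be the vector product of the two basis vectors other than $X_j$. By (3),

$$\log N_{-t}(Y_j)\le-p_j+2E+\log2.$$

The vectors $X_1$ and $Y_3$ give the upper bounds for $f(t)$ and $f(-t)$. Conversely, any nonzero integer vector $Z$ satisfies $|Z\cdot Y_j|\ge1$ for some $j$ and $|Z\cdot X_i|\ge1$ for some $i$. By (3) again,

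$$\log N_t(Z)\ge p_1-2E-\log4,\qquad \log N_{-t}(Z)\ge-p_3-E-\log2.\qquad∎$$

Our models are the $3$-systems of [13] and [8], with an added growth condition. We call *system* a continuous map $P=(P_1,P_2,P_3):[t_0,+\infty)\to\mathbf R^3$ with

$$0\le P_1(t)\le P_2(t)\le P_3(t),\qquad P_1(t)+P_2(t)+P_3(t)=t,$$

together with numbers $t_0\le t_1\le t_2\le\cdots$ tending to infinity and indices $i_0,i_1,\ldots\in\{1,2,3\}$, such that:

- **(a)** on $[t_n,t_{n+1}]$, called the *$n$-th move*, the two components other than $P_{i_n}$ are constant;
- **(b)** for $n\ge1$, we have $i_n\ne i_{n-1}$ and $P_{i_n}(t_n)\le P_{i_{n-1}}(t_n)$;
- **(c)** $P_1(t_n)/n$ tends to infinity.

Thus one component rises at a time, and the one that starts is never above the one that stops. Moves of length zero are allowed.

**Lemma 4.** *For every system $P$, there is a unit vector $\theta$, with coordinates linearly independent over $\mathbf Q$, such that*

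$$f(t)=P_1(t)+o(t)\quad\text{and}\quad f(-t)=-P_3(t)+o(t)\qquad(t\to+\infty).$$

*Proof.* Let $q_n\ge0$ be the constant value of $t-P_{i_n}(t)$ on the $n$-th move. We define bases $(X_{n,1},X_{n,2},X_{n,3})$ of $\mathbf Z^3$, starting from the standard basis for $n=0$. For $n\ge1$, write $i=i_{n-1}$ and $i'=i_n$. By (b),

$$q_n-q_{n-1}=P_i(t_n)-P_{i'}(t_n)\ge0.$$

Put

$$m_n=\big\lceil e^{\,q_n-q_{n-1}}\big\rceil,\qquad X_{n,i}=X_{n-1,i}-m_nX_{n-1,i'},\qquad X_{n,j}=X_{n-1,j}\quad(j\ne i).$$

The components of $P$ are nondecreasing, and $m_ne^{P_{i'}(t_n)}\le2e^{P_i(t_n)}$. The triangle inequality therefore gives, by induction,

$$|X_{n,j}|\le3^ne^{P_j(t_n)}\qquad(j=1,2,3).\tag{7}$$

Let $C_n$ be the set of unit vectors having nonnegative scalar product with all three vectors $X_{n,j}$. It is compact and nonempty. The relation

$$X_{n-1,i}=X_{n,i}+m_nX_{n,i'}$$

shows that $C_n\subset C_{n-1}$, so we may choose $\theta$ in all the $C_n$. The same relation then gives $X_{n-1,i_{n-1}}\cdot\theta\ge m_n\,X_{n,i_n}\cdot\theta$, whence

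$$0\le X_{n,i_n}\cdot\theta\le\frac1{m_1\cdots m_n}\le e^{\,q_0-q_n}.\tag{8}$$

Now fix $t\in[t_n,t_{n+1}]$ and an index $j$. Since $P_j$ is unbounded, there is a least $l\ge n$ with $i_l=j$. The $j$-th basis vector changes only at the end of a move of $P_j$, so $X_{n,j}=X_{l,j}$. The function $u\mapsto u-P_j(u)$ is nondecreasing and $t\le t_{l+1}$, so $t-P_j(t)\le q_l$. Hence (8), applied with the index $l$, gives

$$e^t|X_{n,j}\cdot\theta|\le e^{\,q_0+P_j(t)}.$$

Together with (7), this yields

$$\log N_t(X_{n,j})\le P_j(t)+q_0+n\log3\qquad(j=1,2,3).$$

By Lemma 3, both $f(t)-P_1(t)$ and $f(-t)+P_3(t)$ are $O(n+1)$, which is $o(P_1(t))$ by (c). This proves the two estimates. It also shows that $f$ is unbounded above, so no nonzero integer vector is orthogonal to $\theta$. ∎

## 5. The choice of the system.

We now prove the proposition. For $k\ge1$, put

$$\rho_k=\min(\rho,k),\qquad \lambda_k=\min(\lambda,k),\qquad \mu_k=\min(\mu,k)+\frac4k.$$

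These finite numbers tend to $\rho,\lambda,\mu$. Define three sequences by

$$a_1=1,\qquad b_k=\lambda_ka_k,\qquad c_k=\mu_kb_k,\qquad a_{k+1}=c_k/\rho_k.$$

From $1\le\rho_k\le\lambda_k\le\lambda_{k+1}\le k+1$ and $\rho_k\le\mu_k$, we get

$$a_k\le b_k\le a_{k+1}\le c_k\le b_{k+1}\le(k+1)c_k.\tag{9}$$

Moreover $a_{k+1}/a_k\ge\mu_k\ge(k+4)/k$, so that $a_k\ge\binom{k+3}4\ge k^4/24$.

Abbreviate $(a_k,b_k,c_k)$ to $(a,b,c)$, and $(a_{k+1},b_{k+1},c_{k+1})$ to $(a',b',c')$. Join these two points by five segments, which form the *$k$-th round*:

$$(a,b,c)\to(b,b,c)\Rightarrow(a',a',c)\to(a',c,c)\Rightarrow(a',b',b')\to(a',b',c').$$

Let $Q(t)=(Q_1(t),Q_2(t),Q_3(t))$ be the path made of all the rounds, parametrized by the sum $t$ of its coordinates. By (9), its components are nondecreasing and satisfy $Q_1\le Q_2\le Q_3$.

On the segments marked $\Rightarrow$, two components rise together. Following Roy's treatment of generalized systems [10], we replace these segments by staircases. Cut each of them into $k^2$ equal pieces. On each piece, raise first the component of larger index and then the other one. Call the resulting path $P(t)$, again parametrized by the sum of the coordinates. Its components are still ordered, and the indices of the moves in the $k$-th round form the word

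$$1\ (2\,1)^{k^2}\ 2\ (3\,2)^{k^2}\ 3.$$

Consecutive indices differ, also between rounds. The index increases only at points where the two components concerned are equal, so (b) holds. If the $n$-th move lies in the $k$-th round, then $n=O(k^3)$ and $P_1(t_n)\ge a_k\ge k^4/24$, so (c) holds. Thus $P$ is a system.

On each piece of a staircase, $P_j$ and $Q_j$ are nondecreasing and agree at both ends. Hence (9) gives, throughout the $k$-th round,

$$|P_j(t)-Q_j(t)|\le\frac{b'}{k^2}\le\frac{2c}k\le\frac{2t}k.$$

Let $\theta$ be the vector attached to $P$ by Lemma 4. It is proportional to some $(\alpha,\beta,1)$ with $1,\alpha,\beta$ linearly independent over $\mathbf Q$, and

$$\frac{f(t)}t=\frac{Q_1(t)}t+o(1),\qquad \frac{f(-t)}{-t}=\frac{Q_3(t)}t+o(1)\qquad(t\to+\infty).$$

In each round, $Q_1(t)/t$ increases up to the vertex $(a',a',c)$ and then decreases. The ratio $Q_3(t)/t$ decreases up to the vertex $(a',c,c)$ and then increases. The minima of the first ratio and the maxima of the second occur at the points $(a_k,b_k,c_k)$. By (4), the exponents of $\Theta=(\alpha,\beta)$ are therefore

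$$\begin{aligned}
v&=\lim_{k\to\infty}\frac{b_k+c_k}{a_k}=\lambda(1+\mu),&\qquad
v'&=\lim_{k\to\infty}\frac{c_k}{a_k+b_k}=\frac\mu{1+1/\lambda},\\
w&=\lim_{k\to\infty}\frac{a_{k+1}+c_k}{a_{k+1}}=1+\rho,&\qquad
w'&=\lim_{k\to\infty}\frac{c_k}{a_{k+1}+c_k}=\frac1{1+1/\rho},
\end{aligned}$$

whether these limits are finite or infinite. This proves the proposition, and with it the theorem. ∎
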